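\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toric multiple mirrors and principal minors]{On the birationality of toric multiple mirrors via principal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
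We give a short proof of Li's theorem that general toric multiple
mirrors are birational, in the unconditional form due to Clarke. The
birational map and its inverse are written down in terms of the
principal minors of two matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Mirror symmetry predicts that families of Calabi-Yau varieties occur in
pairs. Toric geometry is a rich source of such pairs: Batyrev
\cite{Batyrev94} obtained mirror hypersurfaces from dual reflexive
polytopes, and Borisov \cite{Borisov93} obtained mirror complete
intersections from dual nef-partitions.

\medskip

One family of complete intersections may be described by several
nef-partitions, and then it receives several mirrors. Batyrev and Nill
conjectured that two such \emph{multiple mirrors} $X,\tilde X$ are
derived equivalent, and asked if they are birational (\cite{BN08}
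Conjecture 5.3, Question 5.2). The conjecture was proved for the
associated smooth stacks by Favero and Kelly \cite{FK17}. Li proved
birationality when $X$, $\tilde X$ and an auxiliary determinantal
variety $D$ are irreducible of the same dimension (\cite{Li16} Theorem
4.10), and Clarke removed these hypotheses (\cite{Clarke17} Theorem
5.7). Our purpose is to give a simpler proof of the unconditional
statement (Theorem \ref{main}):

\begin{theorem*}
Toric multiple mirrors $X,\tilde X$ with general coefficients have
isomorphic dense open subsets.
\end{theorem*}

The equations $f_i$ of $X$ and $\tilde f_i$ of $\tilde X$ are the row
sums and the column sums of one square matrix $F$ of Laurent
polynomials. We rescale a point of the ambient torus by principal minors
of $\diag(f_i)-F$. This turns row sums into column sums, and it turns
these minors into the corresponding minors of $\diag(\tilde f_i)-F$. So
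the rescaling factors can be read off from the image point, and the map
is invertible.

\medskip

Several ingredients come from earlier work. Arranging the equations in a
matrix is Li's idea. He projects $X$ and $\tilde X$ to $D$, and controls
the fibres by the fact that a Calabi-Yau variety with canonical
singularities is not uniruled. The closest argument to ours is
Clarke's. The directed graph of Section \ref{sec: minors} and its use
for nef-partitions are due to him, as is the idea of passing from $X$ to
$\tilde X$ by conjugating the matrix by a null vector with nonzero
entries. He defines open subsets of $X$ and $\tilde X$ by conditions on
ranks and null vectors and, under auxiliary assumptions on the
characters involved, identifies both with a torus quotient of a third
variety. To apply this, he uses further results on nef-partitions, the
Perron-Frobenius theorem, and the irreducibility of the universal
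complete intersection; our final dimension count is a version of this
last step. In Givental's Landau-Ginzburg setting, Prince constructed a
birational map of the whole torus which matches the two systems of
equations (\cite{Prince20} Theorem 1.1), as our Proposition \ref{map}
does. His map is a composition of inductively defined mutations and
reflections, and is verified by enumerating the terms they produce.
Finally, Lemma \ref{cofactor} is the classical formula for the
stationary vector of a Markov chain (cf.\ \cite{LR83}), and our map is
modelled on the time reversal of such a chain.

\medskip

What we add is the closed formula for the map, and the observation that
it preserves the minors which define it. This makes the quotient, the
analysis of ranks and the auxiliary assumptions unnecessary, and it
replaces the Perron-Frobenius theorem by the determinant of a triangular
matrix. We use no compactification and no duality of nef-partitions. The
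only results quoted in the proof are two basic facts of dimension
theory.

\medskip

Section \ref{sec2} sets up the combinatorial data. Section \ref{sec3}
states the question in matrix form and works out an example. Section
\ref{sec4} contains the proof. In Section \ref{sec5} we compute the map
for a pair of threefolds studied by Calabrese and Thomas.

\section{Background}\label{sec2}

\subsection{Nef-partitions and their cones}

Let $M\cong\Zz^d$ and $N$ be dual lattices, and let
$T=\spec\Cc[M]$. We write $\chi^m$ for the character of $T$ given by
$m\in M$, and $l(\Delta)=\Delta\cap M$ for a polytope
$\Delta\subset M_\Rr$.

\begin{definition}[\cite{BN08} Definition 3.1]
A \emph{nef-partition} of length $s$ consists of lattice polytopes
$\Delta_1,\dots,\Delta_s\subset M_\Rr$, each containing $\0$, whose
Minkowski sum is reflexive.
\end{definition}

All we need from reflexivity is that $\0$ is an interior point of
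$\sum_i\Delta_i$. It follows that for $p\in N$,
\begin{equation}\label{eq: interior}
\langle\Delta_i,p\rangle\geq0\ \text{ for all } i
\quad\Longrightarrow\quad p=\0.
\end{equation}

Put $\overline M=\Zz^s\oplus M$ and $\overline N=\Zz^s\oplus N$, and let
$\epsilon_1,\dots,\epsilon_s$ be the standard basis of $\Zz^s$. The
Gorenstein cone $K\subset\overline M_\Rr$ of the nef-partition is
generated by the points $(\epsilon_i;m)$ with $m\in l(\Delta_i)$. These
are exactly the lattice points of $K$ which pair to $1$ with the
\emph{degree element}
\[
\deg^\vee=(1,\dots,1;\0)=e_1+\dots+e_s,\qquad
e_i=(\epsilon_i;\0)\in\overline N .
\]

\subsection{Decompositions of the degree element}

Multiple mirrors arise from a second decomposition
\[
\deg^\vee=\tilde e_1+\dots+\tilde e_s
\]
into nonzero lattice points of the dual cone $K^\vee$. This is the
setting $(\dagger)$ of \cite{Li16}, and we fix it from now on.

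\medskip

The $\Zz^s$-component of each $\tilde e_k$ has nonnegative entries
because $\0\in\Delta_i$ for all $i$, and it is nonzero by
\eqref{eq: interior}. These $s$ components add up to $(1,\dots,1)$, so
after renumbering we have $\tilde e_k=(\epsilon_k;p_k)$ with $p_k\in N$.

\medskip

For $m\in l(\Delta_i)$, the numbers
$\langle(\epsilon_i;m),\tilde e_k\rangle=\delta_{ik}+\langle m,p_k\rangle$,
$1\le k\le s$, are nonnegative integers with sum $1$. Hence there is a
unique $j$ such that
\begin{equation}\label{eq: weights}
\langle m,p_k\rangle=\delta_{jk}-\delta_{ik}\qquad\text{for all } k.
\end{equation}
Let $S_{ij}$ be the set of $m\in l(\Delta_i)$ satisfying
\eqref{eq: weights}. Then $l(\Delta_i)=\bigsqcup_jS_{ij}$ and
$\0\in S_{ii}$.

\section{The main question}\label{sec3}

\subsection{The question in matrix form}

Choose a coefficient $c_{i,m}\in\Cc$ for each $i$ and each
$m\in l(\Delta_i)$. A statement holds for \emph{general coefficients} if
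it holds on a nonempty Zariski open subset of the space of all
$(c_{i,m})$. Define an $s\times s$ matrix $F=(f_{ij})$, with its row sums
and column sums, by
\[
f_{ij}=\sum_{m\in S_{ij}}c_{i,m}\chi^m,\qquad
f_i=\sum_{j}f_{ij},\qquad \tilde f_j=\sum_{i}f_{ij}.
\]
The \emph{toric multiple mirrors} are the following closed subsets of $T$:
\begin{equation}\label{eq: mirrors}
X=\{f_1=\dots=f_s=0\},\qquad
\tilde X=\{\tilde f_1=\dots=\tilde f_s=0\}.
\end{equation}

\begin{remark}\label{same}
These are the $X_{(e_i)}$ and $X_{(\tilde e_i)}$ of \cite{Li16}, with
the same matching of coefficients. Indeed, let
$\Ann(\tilde e)\subset\overline M$ be the annihilator of
$\tilde e_1,\dots,\tilde e_s$. Then $X_{(\tilde e_i)}$ is defined in
$\spec\Cc[\Ann(\tilde e)]$ by the Laurent polynomials
\[
\chi^{-(\epsilon_j;\0)}\sum_i\sum_{m\in S_{ij}}c_{i,m}\chi^{(\epsilon_i;m)},
\qquad 1\le j\le s.
\]
The projection $\Ann(\tilde e)\to M$ is an isomorphism, with inverse
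$m\mapsto(-\langle m,p_1\rangle,\dots,-\langle m,p_s\rangle;m)$, and it
takes these polynomials to the $\tilde f_j$. Likewise
$\Ann(e)=0\oplus M$, and the equations of $X_{(e_i)}$ are the $f_i$.
\end{remark}

As $X$ and $\tilde X$ may be reducible, we call them \emph{birational}
if they have isomorphic dense open subsets. The question of Batyrev and
Nill becomes:

\begin{quote}
For general coefficients, do the row sums and the column sums of $F$
define birational subsets of $T$?
\end{quote}

\subsection{Example}\label{sec: example}

In \cite{BN08} Example 5.1, one has $M=\Zz^2$,
\[
\Delta_1=\Conv(\0,(-1,1),(1,1)),\qquad
\Delta_2=\Conv((-1,0),(1,0),(0,-1)),
\]
and $p_2=-p_1=(0,1)$. In coordinates $(z,w)$ on $T$,
\[
F=\begin{pmatrix} a & wA(z)\\ b/w & B(z)\end{pmatrix},
\]
where $a,b$ are constants and $A,B$ are linear combinations of
$z^{-1},1,z$. Multiplying $w$ by $f_{21}/f_{12}$ gives the birational
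involution
\[
(z,w)\mapsto\Bigl(z,\frac{b}{wA(z)}\Bigr).
\]
It fixes the diagonal entries of $F$ and exchanges the other two, so it
exchanges row sums with column sums. Notice that $f_{21}$ and $f_{12}$
are the principal $1\times1$ minors of $\diag(f_1,f_2)-F$. In this form
the construction extends to every $s$.

\section{The main theorem}\label{sec4}

\subsection{Results on principal minors}\label{sec: minors}

\begin{lemma}\label{cofactor}
Let $A$ be a complex square matrix with zero row sums, and let $a_i$ be
the minor obtained by deleting row $i$ and column $i$ (the empty
determinant is $1$). Then $\sum_ia_iA_{ij}=0$ for every $j$.
\end{lemma}

\begin{proof}
Replace row $i$ of $A$ by $\epsilon_j-\epsilon_i$. The row sums are still
zero, so the determinant vanishes. This says that the $(i,j)$ cofactor
of $A$ equals $a_i$. Now expand $\det A=0$ along column $j$.
\end{proof}

Let $\Gamma$ be the directed graph on $\{1,\dots,s\}$ with an arrow
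$i\to j$ whenever $S_{ij}\neq\emptyset$. Its \emph{components} are the
connected components of the underlying undirected graph. Consider the
matrices
\[
L=\diag(f_1,\dots,f_s)-F,\qquad
\tilde L=\diag(\tilde f_1,\dots,\tilde f_s)-F.
\]
Both are block diagonal, with one block for each component. The row sums
of $L$ and the column sums of $\tilde L$ are zero. If $C$ is the
component containing $i$, set
\begin{equation}\label{eq: minors}
u_i=\det\,(L_{jk})_{j,k\in C\setminus\{i\}},\qquad
\tilde u_i=\det\,(\tilde L_{jk})_{j,k\in C\setminus\{i\}}.
\end{equation}

\begin{lemma}\label{nonzero}
As functions of the coefficients and of $x\in T$, none of the $u_i$ and
$\tilde u_i$ is identically zero.
\end{lemma}

\begin{proof}
Suppose that no arrow leaves a set $I$ of vertices, and put
$p_I=\sum_{k\in I}p_k$. By \eqref{eq: weights}, $p_I$ is equal to $1$ on
$S_{jk}$ if the arrow $j\to k$ enters $I$ from outside, and to $0$ on
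all other $S_{jk}$. So $p_I=\0$ by \eqref{eq: interior}, and therefore
no arrow enters $I$. Taking for $I$ the set of vertices reachable from a
given vertex, we see that there is a directed path from any vertex to
any other vertex of its component.

\medskip

Fix $i$, with component $C$. For each $j\in C\setminus\{i\}$, let
$j\to j'$ be the first arrow of a shortest directed path from $j$ to
$i$. Each coefficient occurs in only one entry of $F$, so we can choose
the coefficients such that at the identity of $T$ all the $f_{jj'}$ are
$1$ and all other entries of $F$ are $0$. Order $C\setminus\{i\}$ by
distance to $i$. The matrix defining $u_i$ is then triangular with ones
on the diagonal, so $u_i=1$. Transposing $F$ and reversing the arrows
gives the claim for $\tilde u_i$.
\end{proof}

\subsection{Construction of the birational map}

Let $t=(t_1,\dots,t_s)\in(\Cc^*)^s$ act on $T$ through the one-parameter
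subgroups $p_1,\dots,p_s$, that is,
\[
\chi^m(t\cdot x)=\chi^m(x)\prod_{k}t_k^{\langle m,p_k\rangle}.
\]
By \eqref{eq: weights}, this action conjugates $F$ by a diagonal matrix:
\begin{equation}\label{eq: conjugation}
f_{ij}(t\cdot x)=t_i^{-1}f_{ij}(x)\,t_j .
\end{equation}
Write $u=(u_1,\dots,u_s)$ and $\tilde u=(\tilde u_1,\dots,\tilde u_s)$,
and define open subsets of $T$ by
\[
U=\{u_1\cdots u_s\neq0\},\qquad
\tilde U=\{\tilde u_1\cdots\tilde u_s\neq0\}.
\]

\begin{proposition}\label{map}
For any coefficients, the formulas
\[
\mu(x)=u(x)^{-1}\cdot x,\qquad \tilde\mu(y)=\tilde u(y)\cdot y
\]
define mutually inverse isomorphisms $\mu:U\to\tilde U$ and
$\tilde\mu:\tilde U\to U$, and $\tilde f_j\circ\mu=f_j$ for all $j$.
\end{proposition}

\begin{proof}
Let $x\in U$, $t=u(x)$ and $y=t^{-1}\cdot x$. Lemma \ref{cofactor},
applied to each block of $L(x)$, gives $\sum_it_if_{ij}(x)=t_jf_j(x)$.
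By \eqref{eq: conjugation},
\[
\tilde f_j(y)=\sum_it_if_{ij}(x)\,t_j^{-1}=f_j(x).
\]
Together with \eqref{eq: conjugation}, this yields
\begin{equation}\label{eq: key}
\tilde L(y)=\diag(t)\,L(x)\,\diag(t)^{-1}.
\end{equation}
Conjugation by a diagonal matrix does not change principal minors, so
$\tilde u(y)=u(x)=t$. Thus $y\in\tilde U$ and $\tilde\mu(y)=t\cdot y=x$.

\medskip

Conversely, let $y\in\tilde U$, $t=\tilde u(y)$ and $x=t\cdot y$. Lemma
\ref{cofactor}, applied to the transposed blocks of $\tilde L(y)$, gives
$\sum_jf_{ij}(y)t_j=t_i\tilde f_i(y)$. By \eqref{eq: conjugation} this
means $f_i(x)=\tilde f_i(y)$, so \eqref{eq: key} holds again. Hence
$u(x)=t$, so $x\in U$ and $\mu(x)=y$.
\end{proof}

\subsection{Proof of the main theorem}

We use two facts about complex algebraic sets (\cite{Mumford} Chapter I,
\S7 and \S8).
\begin{enumerate}
\item[(a)] In an irreducible variety of dimension $d$, every irreducible
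component of the common zero set of $s$ regular functions has dimension
at least $d-s$.
\item[(b)] If $Z\to B$ is a morphism and $B$ is irreducible, then over a
nonempty open subset of $B$ every fibre is empty or has dimension at
most $\dim Z-\dim B$.
\end{enumerate}

\begin{theorem}\label{main}
Let $X,\tilde X$ be the toric multiple mirrors \eqref{eq: mirrors}. For
general coefficients, $X\cap U$ is dense in $X$, $\tilde X\cap\tilde U$
is dense in $\tilde X$, and $\mu$ restricts to an isomorphism between
these open subsets. In particular, $X$ and $\tilde X$ are birational.
\end{theorem}

\begin{proof}
By Proposition \ref{map}, only density remains to be shown. Write the
space of coefficients as $P\times\Cc^s$, where $\Cc^s$ records the
constant terms $c_{i,\0}$. These occur only in the diagonal entries of
$F$, which cancel in $L$ and $\tilde L$. So the $u_i$ and $\tilde u_i$
are functions on the irreducible variety $P\times T$, and by Lemma
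\ref{nonzero} the set
\[
Z=\{u_1\cdots u_s=0\}\subset P\times T
\]
has dimension at most $\dim P+d-1$.

\medskip

For each $(c,x)\in P\times T$, the equations $f_i(x)=0$ determine the
constant terms uniquely, as regular functions of $(c,x)$. This gives a
morphism $Z\to P\times\Cc^s$, whose fibre over any choice of
coefficients is the corresponding set $X\setminus U$. By (b), for
general coefficients $X\setminus U$ is empty or has dimension at most
$d-s-1$. By (a), it then contains no irreducible component of $X$, so
$X\cap U$ is dense in $X$. The same argument with $\tilde u_i$ and
$\tilde f_i$ applies to $\tilde X$.
\end{proof}

By Remark \ref{same}, this contains \cite{Li16} Theorem 4.10, whose
hypotheses on irreducibility and dimension have not been used.

\begin{remark}
One can also recover the role of Li's determinantal variety $D$. Let
$M_0\subset M$ be the annihilator of $p_1,\dots,p_s$, and let
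$\pi:T\to\spec\Cc[M_0]$ be the projection. By its construction, $D$ is a
closed subset of $\spec\Cc[M_0]$ containing $\pi(X)$. The $p_k$ embed
$M/M_0$ in $\Zz^s$, so the fibres of $\pi$ are the $(\Cc^*)^s$-orbits.
In particular $\pi\circ\mu=\pi$.

Suppose that $x\in X\cap U$ and $t\cdot x\in X$. Then
$L(x)t=-F(x)t=0$ by \eqref{eq: conjugation}. Each block of $L(x)$ has
corank one, so $t$ is constant on each component $C$. We saw in the
proof of Lemma \ref{nonzero} that $p_C=\0$, hence $t\cdot x=x$. Thus
$\pi$ is injective on $X\cap U$, and under Li's hypotheses
$\pi:X\to D$ is birational.
\end{remark}

\section{An application to an example of Calabrese and Thomas}\label{sec5}

Li showed that the second pair of Calabi-Yau threefolds in \cite{CT16}
is a pair of toric multiple mirrors (\cite{Li16} Section 5). Their
birationality is proved in both papers; here we read off the map from
Proposition \ref{map}.

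\medskip

Let $T$ be the torus of $\Pp^5$, and let $Q_1,Q_2$ be general quadratic
forms and $G_1,G_2$ general cubic forms in $z_1,\dots,z_5$. The element
$p_2=-p_1$ takes a monomial to its degree in $z_6$, and
\[
F=\begin{pmatrix}
\dfrac{G_1}{z_1z_2z_3}&\dfrac{z_6Q_1}{z_1z_2z_3}\\[12pt]
\dfrac{G_2}{z_4z_5z_6}&\dfrac{Q_2}{z_4z_5}
\end{pmatrix}.
\]
The coordinates $[z_1:\dots:z_5]$ and $\lambda=z_4z_5z_6/(z_1z_2z_3)$
identify $T$ with the torus of $\Pp^4\times\Pp^1$. Taking row sums and
column sums, we find
\[
\begin{split}
X&=\{G_1+z_6Q_1=G_2+z_6Q_2=0\},\\
\tilde X&=\{\lambda G_1+G_2=\lambda Q_1+Q_2=0\}.
\end{split}
\]
So $X$ is cut out by two cubics in $\Pp^5$ with a common double point,
and $\tilde X$ by divisors of bidegrees $(3,1)$ and $(2,1)$ in
$\Pp^4\times\Pp^1$. Here $u=(f_{21},f_{12})$, so $\mu$ fixes
$[z_1:\dots:z_5]$ and multiplies $\lambda$ by $f_{21}/f_{12}$. The
birational map of Theorem \ref{main} is therefore
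\[
[z_1:\dots:z_6]\longmapsto
\Bigl([z_1:\dots:z_5],\ \frac{G_2}{z_6Q_1}\Bigr).
\]

\end{document}
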